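\documentclass[11pt,reqno]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\nabla\cdot}
\newcommand{\intO}{\int_\Omega}
\newcommand{\intQT}{\iint_{Q_T}}
\newcommand{\intQ}{\iint_{Q}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf\Large Global boundedness for doubly degenerate nutrient taxis: the critical response in physical dimension and subcritical responses in every dimension}
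\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the doubly degenerate nutrient taxis system
\[
\begin{cases}
u_t=\di(u^{m-1}v\nabla u)-\chi\di(u^\alpha v\nabla v)+\ell uv,\\
v_t=\Delta v-uv,
\end{cases}
\]
with $m\ge1$ and no-flux conditions in a bounded smooth domain of $\R^N$. For $m=2$, global solutions with large data have been obtained in the following cases:
\begin{itemize}
\item $\alpha=2$ and $N\le2$ [Winkler, 2021; Zhang and Li, 2026];
\item $\alpha<2$ and $N=3$, with bounds that depend on time [Tran and Yang, 2025];
\item $1\le\alpha<\frac52-\frac N4$ and $N\in\{3,4,5\}$ [Le, 2026].
\end{itemize}
We construct global weak solutions that are bounded uniformly in time and stabilise exponentially in two regimes: (i) $0\le\alpha<m$, in every dimension; (ii) $\alpha=m>\max\{1,N/2\}$. The second regime contains the original bacterial model $m=\alpha=2$ in three dimensions. The data may be large, the initial density may vanish, and the domain need not be convex.

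\medskip
\noindent\textbf{Keywords}: Nutrient taxis, Doubly degenerate diffusion, Global boundedness, Harnack inequality, De Giorgi iteration.
\end{abstract}

\section{Introduction}

\subsection{The model and its history}

Colonies of \emph{Bacillus subtilis} on nutrient-poor agar grow into branched patterns. Kawasaki et al.\ \cite{Kaw} modelled this by making the bacterial diffusivity proportional to the product of the cell density $u$ and the nutrient concentration $v$. Leyva, M\'alaga and Plaza \cite{LMP} added a taxis flux proportional to $u^2v\nabla v$. Their model is the case $m=\alpha=2$ of
\begin{equation}\label{Main}
\begin{cases}
\pa_tu=\di(u^{m-1}v\nabla u)-\chi\di(u^\alpha v\nabla v)+\ell uv&\text{in }\Omega\times(0,\infty),\\
\pa_tv=\Delta v-uv&\text{in }\Omega\times(0,\infty),\\
(u^{m-1}v\nabla u-\chi u^\alpha v\nabla v)\cdot\nu=\nabla v\cdot\nu=0&\text{on }\Gamma\times(0,\infty),\\
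u(0)=u_0,\quad v(0)=v_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain with smooth boundary $\Gamma$, and $m\ge1$, $\alpha\ge0$, $\chi>0$, $\ell\ge0$.

Most of the literature concerns $m=2$. Winkler \cite{W21} treated $\alpha=2$ for $N=1$. For $N=2$, bounded solutions were found in \cite{W24} when $\alpha<2$, and by Zhang and Li \cite{ZL} when $\alpha=2$. For $N=3$, the first large-data results covered $\frac76<\alpha<\frac{13}9$ \cite{Li} and $\frac32<\alpha<\frac{19}{12}$ \cite{DHW}.

The work closest to ours is that of Tran and Yang \cite{TY}, who reached all $\alpha<2$ for $N=3$. They assume that $\Omega$ is convex and that $1/u_0\in L^1(\Omega)$, and their bounds depend on the length of the time interval. Le \cite{Le} obtained time-independent bounds and stabilisation in convex domains for $N\in\{3,4,5\}$ and $1\le\alpha<\frac52-\frac N4$. For general $m$, Wu \cite{Wu1,Wu2} treated $N\le2$; in the plane the range is $1\le m<4$ and $m-1<\alpha<\min\{m,\frac m2+1\}$.

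For $m=\alpha=2$, Winkler \cite{W26} recently proved uniqueness of locally bounded weak solutions. He records that in three dimensions their existence was known only for suitably small $v_0$. The bibliography of \cite{W26} also lists a paper by Tao and Winkler on three-dimensional cross-degenerate systems. We have not seen that paper, and it may overlap with the three-dimensional part of our results.

\subsection{Goal and obstacles}

Two questions are raised in \cite{TY}. The first is whether the original model is globally solvable for $N=3$. The second asks for the optimal condition of the form $\alpha-(m-1)<f(N)$ for global solvability. We answer the first affirmatively. For the second, we show that one can take $f(N)=1$ in every dimension. There are three obstacles.
\begin{itemize}
\item \textbf{A degenerate weight.} The dissipation carries the factor $v$, for which no positive lower bound is known in advance. A Sobolev inequality with this weight produces terms in $|\nabla v|^2/v$, and in high dimensions these cost more than the inequality gains.
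\item \textbf{Critical taxis.} When $\alpha=m$, diffusion and taxis have the same homogeneity in $u$. Separating them by Young's inequality loses too much.
\item \textbf{Long times and the boundary.} On a non-convex domain, the usual gradient estimates contain lower-order terms whose integrability over $(0,\infty)$ is not known beforehand.
\end{itemize}

\subsection{Main results}

\begin{assumption}\label{Ass}
The function $u_0\in L^\infty(\Omega)$ is nonnegative with $\intO u_0>0$, and $v_0\in W^{1,\infty}(\Omega)$ is positive on $\overline\Omega$.
\end{assumption}

\begin{theorem}\label{Thm}
Let $N\ge1$, $m\ge1$, $\chi>0$ and $\ell\ge0$, and let Assumption \ref{Ass} hold. Suppose that
\[
\text{\rm(i)}\quad 0\le\alpha<m\qquad\text{or}\qquad\text{\rm(ii)}\quad\alpha=m>\max\{1,N/2\}.
\]
Then \eqref{Main} has a global weak solution in the sense of Definition \ref{Def}. There are $u_\infty\in L^\infty(\Omega)$ and $C,\lambda>0$ such that, for all $t>0$, we have $v(t)\ge e^{-Ct}\min v_0$ and
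\[
\|u(t)\|_{L^\infty(\Omega)}\le C,\qquad
\|u(t)-u_\infty\|_{H^1(\Omega)^*}+\|v(t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-\lambda t}.
\]
If also $\alpha\ge(m-1)/2$, then $u$ is locally H\"older continuous in $\overline\Omega\times(0,\infty)$, and up to $t=0$ when $u_0\in W^{1,\infty}(\Omega)$. In that case $u(t)\to u_\infty$ exponentially in $L^\infty(\Omega)$.
\end{theorem}

\begin{definition}\label{Def}
A global weak solution of \eqref{Main} is a pair of nonnegative functions with
\[
u\in L^\infty_{loc}(\overline\Omega\times[0,\infty)),\quad u^m\in L^2_{loc}([0,\infty);H^1(\Omega)),\quad v\in L^\infty_{loc}([0,\infty);W^{1,\infty}(\Omega))
\]
such that, for all $\varphi\in C_0^\infty(\overline\Omega\times[0,\infty))$,
\begin{gather*}
-\iint_{Q_\infty}u\varphi_t-\intO u_0\varphi(0)=\iint_{Q_\infty}\Big(-\frac vm\nabla u^m\cdot\nabla\varphi+\chi u^\alpha v\nabla v\cdot\nabla\varphi+\ell uv\varphi\Big),\\
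\iint_{Q_\infty}v\varphi_t+\intO v_0\varphi(0)=\iint_{Q_\infty}(\nabla v\cdot\nabla\varphi+uv\varphi).
\end{gather*}
When $\alpha=0$, the symbol $u^\alpha$ denotes a measurable function with values in $[0,1]$ that equals $1$ on $\{u>0\}$.
\end{definition}

The convention at $\alpha=0$ is made because the flux $v\nabla v$ does not vanish with $u$. The approximation $u/(u+\eps)$ of $u^0$, used both here and in \cite{TY}, need not tend to $1$ where the limit density is zero.

For $m=2$, Theorem \ref{Thm} covers $0\le\alpha\le2$ when $N\le3$, and $0\le\alpha<2$ for all $N$. Winkler \cite[Theorem 1.2]{W26} showed that for $m=\alpha=2$ there is at most one weak solution as above with $1/v$ locally bounded. This gives the following consequence.

\begin{corollary}
Let $N\le3$ and $m=\alpha=2$. For all data satisfying Assumption \ref{Ass}, problem \eqref{Main} has exactly one global weak solution with $1/v\in L^\infty_{loc}(\overline\Omega\times[0,\infty))$. It is bounded and converges uniformly to $(u_\infty,0)$ at an exponential rate.
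\end{corollary}

We do not settle the endpoint $\alpha=m$ for large data outside (ii). In particular, the original model remains open for $N\ge4$; Remark \ref{R:end} records what our proof gives there. We make no claim about $\alpha>m$.

\medskip
\textbf{Organisation}: Section \ref{S:ideas} describes the method. Section \ref{S:apriori} contains the estimates common to both regimes. Cases (i) and (ii) are proved in Sections \ref{S:sub} and \ref{S:crit}.

\medskip
\textbf{Notations}: We put $Q_T=\Omega\times(0,T)$ and $V_0=\|v_0\|_{L^\infty(\Omega)}$, and write $e^{t\Delta}$ for the Neumann heat semigroup. For positive $v$ we set
\[
z=\log v,\qquad g=|\nabla z|=|\nabla v|/v.
\]
Positive constants $c,C$ may depend on $\Omega$, the parameters, the initial data, and the exponents, levels and cut-off functions fixed in a statement. They never depend on the quantities $\eps$, $T$ and $M$ introduced below.

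\section{Key ideas}\label{S:ideas}

Let $M$ be an upper bound for $u$ on $Q_T$. We allow intermediate estimates to lose powers of $M$. A De Giorgi iteration for the measure $v\,dx\,dt$ shows that, if $u$ attains a large value $M$, then $\{u>M/2\}$ has measure at least $M^{-P_0}$, with $P_0=P_0(N,m)$. It therefore suffices to prove that, for all large $M$,
\begin{equation}\label{Goal}
\iint_{Q_T\cap\{u>M/2\}}v\le C_PM^{-P}\qquad\text{for every }P>0.
\end{equation}

\emph{The case $\alpha<m$.} As in \cite{TY}, we write the total flux as a multiple of the gradient of a single potential $w$. Let $\cV(k)$ be the $v$-measure of $\{w>k\}$, and let $\cD(k)$ be the dissipation on this set. After rescaling, and up to errors that are harmless in the iteration, we prove for some $\kappa>0$ that
\[
\text{(F1)}\quad\cD(k+d)\le CM^{-2\kappa}\cV(k),\qquad\qquad
\text{(F2)}\quad\cV(k+d)\le CM^{\kappa}\cD(k).
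\]
Finitely many repetitions give \eqref{Goal}.

Inequality (F2) is the main new step. It takes the place of the weighted Sobolev inequality and does not involve the dimension. Where $u$ is of order $M$, the nutrient is used up in a time of order $1/M$. So $\cV$ can only be large if the set of high density moves, and moving it costs dissipation. To measure this cost we adapt the time-translation estimate of Alt and Luckhaus \cite{AL}, with exponential time averages as in \cite{Lan}. We average over \emph{future} times, because the Harnack inequality compares the weights $v$ in that direction.

\medskip
\emph{The case $\alpha=m$.} Here (F1) has no small factor. We use the variable $\rho=ue^{-\chi v}$, familiar from taxis models with a non-diffusing signal \cite{FT}. Functionals of the form $\intO e^{\chi v}\Psi(\rho)$ absorb the taxis term exactly, and their dissipation involves $\nabla\rho$. We show that $\nabla\rho$ can replace $\nabla u$ in the estimates for Winkler's functionals $\intO|\nabla v|^q/v^{q-1}$ \cite{W22}, because the difference has a favourable sign. A weighted Sobolev argument of the type used in \cite{Li,DHW,Le} then closes the estimate, at the price of powers of $\log M$.

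\section{Regularised system and a priori estimates}\label{S:apriori}

From now on $m\ge1$, $0\le\alpha\le m$, and Assumption \ref{Ass} holds.

\subsection{Regularised system}

For $\eps\in(0,1)$ let $D_\eps(\xi)=(\xi+\eps)^{m-1}$ and $S_\eps(\xi)=\xi(\xi+\eps)^{\alpha-1}$. Consider
\begin{equation}\label{Reg}
\begin{cases}
\pa_tu=\di\big(D_\eps(u)v\nabla u-\chi S_\eps(u)v\nabla v\big)+\ell uv,\\
\pa_tv=\Delta v-uv,\\
\pa_\nu u=\pa_\nu v=0\ \text{ on }\Gamma,\qquad u(0)=e^{\eps\Delta}u_0,\quad v(0)=v_0.
\end{cases}
\end{equation}
We omit the index $\eps$ on the solution until we pass to the limit.

\begin{lemma}\label{L:local}
Problem \eqref{Reg} has a positive solution on a maximal interval $[0,\Tm)$. It is smooth in $\overline\Omega\times(0,\Tm)$ and continuous from $[0,\Tm)$ into $W^{1,q}(\Omega)^2$ for every $q<\infty$. If $u$ is bounded, then $\Tm=\infty$. Moreover,
\begin{equation}\label{Basic}
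v\le V_0,\qquad \intO u_0\le\intO u(t)\le\intO(u_0+\ell v_0),\qquad\iint_{Q_{\Tm}}uv\le\intO v_0.
\end{equation}
\end{lemma}

\begin{proof}
On $\{u>-\eps,\ v>0\}$ the coefficients are smooth, and the diffusion matrix is triangular with positive diagonal. Amann's theory \cite[Theorems 14.4, 14.6 and 15.5]{Am} gives a maximal solution with the stated regularity. This solution is global if its values stay in a compact subset of that set on bounded time intervals. Since $S_\eps(0)=0$, the maximum principle gives $u>0$ and $v\le V_0$. If $u\le M$, then $v\ge e^{-Mt}\min v_0$, so the criterion applies. Integrating the two equations gives the rest of \eqref{Basic}.
\end{proof}

In all estimates below, we fix $T\in(0,\Tm)$ and a number $M\ge3$ such that
\[
u\le M\quad\text{on }Q_T.
\]
The comparison principle then gives
\begin{equation}\label{Comp}
e^{-M\tau}e^{\tau\Delta}v(t)\le v(t+\tau)\le e^{\tau\Delta}v(t)\qquad\text{for }0\le t\le t+\tau\le T.
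\end{equation}

\subsection{Technical lemmas}

We use the two-sided Gaussian bounds for the Neumann heat kernel.

\begin{lemma}[see {\cite[Chapter 3]{GS}}]\label{L:kernel}
The kernel $G_\tau$ of $e^{\tau\Delta}$ satisfies, for all $\tau>0$ and $x,x'\in\overline\Omega$,
\[
\frac{c}{\min\{\tau,1\}^{N/2}}\,e^{-\frac{|x-x'|^2}{c\tau}}\le G_\tau(x,x')\le\frac{C}{\min\{\tau,1\}^{N/2}}\,e^{-\frac{|x-x'|^2}{C\tau}}.
\]
\end{lemma}

The next inequalities are variants of those in \cite[Section 3]{W22}. For us it matters that the last term of \eqref{T2} is $\intO vg^2$ and not $\intO v$.

\begin{lemma}\label{L:tech}
Let $q\ge2$ and $\eta>0$. Let $v\in C^2(\overline\Omega)$ be positive with $\pa_\nu v=0$ on $\Gamma$, and put $H_q=\intO vg^{q-2}|\nabla^2z|^2$. Then, for every bounded measurable $h\ge0$,
\begin{gather}
\intO vg^{q+2}+\intO vg^q|\nabla^2z|\le CH_q,\label{T1}\\
\int_\Gamma v\,\pa_\nu g^q\le\eta H_q+C_\eta\intO vg^2,\label{T2}\\
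\intO hv\big(g^q+g^{q-2}|\nabla^2z|\big)\le\eta H_q+C_\eta\intO h^{\frac{q+2}2}v.\label{T3}
\end{gather}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\intO vg^{q+2}=-\intO v\,\di(g^q\nabla z)\le C\intO vg^q|\nabla^2z|\le CH_q^{1/2}\Big(\intO vg^{q+2}\Big)^{1/2},
\]
which proves \eqref{T1}. Since $\pa_\nu z=0$, we have $\pa_\nu g^2\le Cg^2$ on $\Gamma$ \cite[Lemma 4.2]{MS}. By the trace embedding $W^{1,1}(\Omega)\subset L^1(\Gamma)$,
\[
\int_\Gamma v\,\pa_\nu g^q\le C\intO v\big(g^q+g^{q+1}+g^{q-1}|\nabla^2z|\big).
\]
For every $\eta'>0$ we have $g^{q-1}|\nabla^2z|\le\eta'g^{q-2}|\nabla^2z|^2+C_{\eta'}g^q$ and $g^q+g^{q+1}\le\eta'g^{q+2}+C_{\eta'}g^2$. Together with \eqref{T1}, this gives \eqref{T2}. Similarly, \eqref{T3} follows from
\[
hg^{q-2}|\nabla^2z|\le\eta'g^{q-2}|\nabla^2z|^2+C_{\eta'}h^2g^{q-2},\qquad
hg^q+h^2g^{q-2}\le\eta'g^{q+2}+C_{\eta'}h^{\frac{q+2}2}.\qedhere
\]
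\end{proof}

\subsection{A priori estimates}

The first estimate removes all dependence on $T$, at a logarithmic cost in $M$.

\begin{lemma}\label{L:decay}
We have $\intO v^2(t)\le Ce^{-ct/M}$ for $t\le T$, and
\begin{equation}\label{Log}
\intQT vg^2\le C\log M.
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle v\rangle$ be the spatial mean of $v$. By \eqref{Basic},
\[
\langle v\rangle^2\intO u_0\le\intO u\langle v\rangle^2\le2\intO uv^2+2M\intO(v-\langle v\rangle)^2.
\]
The Poincar\'e inequality therefore gives
\[
\intO v^2\le CM\intO\big(|\nabla v|^2+uv^2\big)=-\frac{CM}2\frac d{dt}\intO v^2.
\]
This proves the decay, and hence $\intQT v^{1/2}\le CM$. Next,
\[
\frac d{dt}\intO(v\log v-v)+\intO vg^2=\intO uv\log\frac1v,\qquad\log\frac1v\le4\log M+2M^{-2}v^{-1/2}.
\]
It follows that
\[
\intQT vg^2\le C+4\log M\intQT uv+\frac2M\intQT v^{1/2}\le C\log M.\qedhere
\]
\end{proof}

The following Harnack inequality says that $v$ cannot drop quickly at a fixed point.

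\begin{lemma}\label{L:Harnack}
For $x\in\overline\Omega$ and $0\le t<t'\le T$, we have $v(x,t)\le Ce^{2M(t'-t)}v(x,t')$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:kernel}, there is $A\ge2$ such that $G_\tau\le CG_{A\tau}$ for all $\tau>0$. Put $\tau=(t'-t)/(A-1)$, so that $A\tau\le2(t'-t)$. If $t\ge\tau$, then \eqref{Comp} gives
\[
v(t)\le e^{\tau\Delta}v(t-\tau)\le Ce^{A\tau\Delta}v(t-\tau)\le Ce^{MA\tau}v(t').
\]
If $t<\tau$, then $t'<A\tau$, and $v(t)\le V_0\le(V_0/\min v_0)e^{Mt'}v(t')$.
\end{proof}

\begin{lemma}\label{L:grad}
Let $q\ge2$ and $X_q=vg^{q-2}\nabla z$. Then
\begin{equation}\label{Grad}
\frac d{dt}\intO vg^q+H_q+\intO uvg^q\le-q\intO X_q\cdot\nabla u+C\intO vg^2.
\end{equation}
Consequently, for every $r\ge2$,
\begin{equation}\label{Gradr}
\intQT vg^{2r}\le C\Big(\log M+\intQT u^rv\Big)\le CM^{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $z_t=\Delta z+g^2-u$, the function $h=g^q$ satisfies
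\[
h_t\le\Delta h+2\nabla z\cdot\nabla h-qg^{q-2}|\nabla^2z|^2-qg^{q-2}\nabla z\cdot\nabla u.
\]
The equation for $v$ gives $\frac d{dt}\intO vh=\intO v(h_t-\nabla z\cdot\nabla h-uh)$. Also $v(\Delta h+\nabla z\cdot\nabla h)=\di(v\nabla h)$. Hence
\[
\frac d{dt}\intO vg^q+qH_q+\intO uvg^q\le\int_\Gamma v\,\pa_\nu g^q-q\intO X_q\cdot\nabla u,
\]
and \eqref{T2} with $\eta=1$ gives \eqref{Grad}.

The field $X_q$ is tangential on $\Gamma$, and
\begin{equation}\label{DivX}
|\di X_q|\le Cv\big(g^q+g^{q-2}|\nabla^2z|\big).
\end{equation}
Integrating by parts and using \eqref{T3}, we get $-q\intO X_q\cdot\nabla u\le\frac12H_q+C\intO u^{(q+2)/2}v$. Now take $q=2r-2$, integrate in time, and use \eqref{T1}, \eqref{Log} and \eqref{Basic}.
\end{proof}

We can now carry out the De Giorgi iteration.

\begin{lemma}\label{L:DG}
There are $P_0>0$ and $M_1\ge4$, independent of $\eps$ and $T$, with the following property. If $M\ge M_1$ and $\iint_{Q_T\cap\{u>M-2\}}v\le M^{-P_0}$, then $u\le M-1$ on $Q_T$.
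\end{lemma}

\begin{proof}
Let $n=\max\{N,3\}$ and $M_1\ge4+\|u_0\|_{L^\infty(\Omega)}$. For $k\in[M-2,M-1]$, put
\[
f=(u-k)_+\le2,\qquad B_k=Q_T\cap\{u>k\},\qquad a(k)=\iint_{B_k}v\le1.
\]
H\"older's inequality and \eqref{Gradr} with $r=n$ give
\[
\iint_{B_k}v(1+g^2)\le CMa(k)^{1-1/n}.
\]
On $B_k$ we have $D_\eps(u)\ge1$ and $S_\eps(u)\le CM^m$. Also $f(0)=0$. Testing the first equation of \eqref{Reg} with $f$ therefore gives
\[
\sup_{t\le T}\intO f^2+\intQT v|\nabla f|^2\le CM^{2m}\iint_{B_k}v(1+g^2)\le CE,\qquad E:=M^{2m+1}a(k)^{1-1/n}.
\]
The same bounds give $\int_0^T\|\sqrt vf\|_{H^1}^2\le CE$. By the H\"older and Sobolev inequalities,
\[
\intQT vf^{2+4/n}\le\int_0^T\|\sqrt vf\|_{L^{2n/(n-2)}}^2\|f\|_{L^2}^{4/n}\le CE^{1+2/n}.
\]
Write $(1-\frac1n)(1+\frac2n)=1+\gamma$, where $\gamma=(n-2)/n^2>0$. Since $1+2/n\le2$, the numbers $a_j=a(M-1-2^{-j})$ satisfy
\[
a_{j+1}\le C_1M^{4m+2}\,16^j\,a_j^{1+\gamma}.
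\]
Take $P_0=1+(4m+2)/\gamma$. If $M_1$ is large, then $C_1M^{4m+2}a_0^\gamma\le16^{-1/\gamma}$, and induction gives $a_j\le16^{-j/\gamma}a_0$. Hence $a(M-1)=0$. Since $v>0$, the claim follows.
\end{proof}

\begin{corollary}\label{C:bound}
Suppose that \eqref{Goal} holds whenever $M\ge M_2$, with $M_2$ and $C_P$ independent of $\eps$ and $T$. Then $\Tm=\infty$, and $u\le M_*$ on $Q_\infty$ with $M_*$ independent of $\eps$.
\end{corollary}

\begin{proof}
Let $M_*=\max\{M_1,M_2,C_{P_0+1}\}$, and suppose that $M:=\max_{\overline{Q_T}}u\ge M_*$ for some $T<\Tm$. Then \eqref{Goal} with $P=P_0+1$ verifies the hypothesis of Lemma \ref{L:DG}. So $u\le M-1$, a contradiction. Lemma \ref{L:local} now gives $\Tm=\infty$.
\end{proof}

\section{Subcritical chemotactic effect}\label{S:sub}

In this section $0\le\alpha<m$, and $N$ is arbitrary.

\subsection{Structure of the flux at high densities}

We rescale by $y=u/M\le1$ and $s=Mt$. Integrals over $Q=\Omega\times(0,MT)$ and its subsets are taken with respect to $dx\,ds$. Set
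\[
\kappa=\tfrac12\min\{m-\alpha,1\},\qquad\mu=M^{m-2}\ge M^{-1},\qquad\delta=\chi M^{\alpha-m}\le\chi M^{-2\kappa},
\]
and
\[
\sigma(y)=y\Big(y+\frac\eps M\Big)^{\alpha-1},\qquad\phi(y)=\int_{1/4}^y\Big(\xi+\frac\eps M\Big)^{m-\alpha}\frac{d\xi}\xi,\qquad w=\phi(y)-\delta v.
\]
Then $\pa_\nu w=0$ on $\Gamma$, and \eqref{Reg} becomes
\begin{equation}\label{Scaled}
y_s=\mu\di\big(\sigma(y)v\nabla w\big)+\frac\ell Myv,\qquad v_s=\frac1M\Delta v-yv.
\end{equation}

The function $\phi$ is an increasing bijection from $(0,\infty)$ onto $\R$. On $[\frac14,1]$ we have $c\le\sigma\le C$ and $c\le\phi'\le C$. In particular $w\le C$, and $\phi(\frac12)\ge2k_*$ for a constant $k_*>0$ that depends only on $m$ and $\alpha$.

We assume that $M\ge M_2$, with $M_2$ so large that $\delta V_0\le k_*$ and $\|u_0\|_{L^\infty(\Omega)}<M/4$. With $A_k=Q\cap\{w>k\}$, we then have
\begin{equation}\label{Sets}
Q\cap\{y>\tfrac12\}\subset A_{k_*},\qquad A_0\subset\{y>\tfrac14\},\qquad w<0\text{ for }s\text{ near }0.
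\end{equation}
For $k\ge0$, define
\[
\cV(k)=\iint_{A_k}v,\qquad\cD(k)=\mu\iint_{A_k}v|\nabla w|^2.
\]

Fix $P>0$. In the new time variable, \eqref{Gradr} reads $\intQ v(g^2/M)^r\le C$. Split $Q$ according to whether $g^2/M\le M^\kappa$, and choose $r\ge2$ with $\kappa(r-1)\ge P$. This gives
\begin{equation}\label{Bad}
\frac1M\intQ vg^2h\le M^\kappa\intQ vh+CM^{-P}\qquad\text{for all measurable }0\le h\le1.
\end{equation}

\begin{lemma}\label{L:renorm}
Let $k\ge0$, and let $\psi\in C^\infty(\R)$ be nondecreasing and vanish on $(-\infty,k]$. Put
\[
\Theta_\psi=\int_0^y\psi\big(\phi(\xi)-\delta v\big)\,d\xi.
\]
Then every $\zeta\in C^1(\overline Q)$ with $0\le\zeta\le1$ satisfies
\begin{multline*}
\intQ\zeta\,\pa_s\Theta_\psi+c\mu\intQ\zeta\psi'(w)v|\nabla w|^2\\
\le C\mu\iint_{A_k}v\big(|\nabla w|+|\nabla\zeta|\big)|\nabla\zeta|+CM^{-2\kappa}\cV(k)+CM^{-P},
\end{multline*}
with constants independent of $\zeta$.
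\end{lemma}

\begin{proof}
Define $\Theta_{\psi'}$ and $\Theta_{\psi''}$ in the same way. All three functions are bounded by a constant and vanish outside $A_k$. We have $\pa_s\Theta_\psi=\psi(w)y_s-\delta\Theta_{\psi'}v_s$. So \eqref{Scaled} gives
\begin{align*}
\intQ\zeta\,\pa_s\Theta_\psi+\mu\intQ\zeta\psi'(w)\sigma v|\nabla w|^2
&=-\mu\intQ\psi(w)\sigma v\nabla w\cdot\nabla\zeta+\intQ\zeta\Big(\frac\ell M\psi(w)+\delta\Theta_{\psi'}\Big)yv\\
&\quad+\frac\delta M\intQ\nabla v\cdot\nabla(\zeta\Theta_{\psi'}).
\end{align*}
On $A_k$ we have $c\le\sigma\le C$. The first term on the right is thus of the required form, and the second is at most $CM^{-2\kappa}\cV(k)$.

For the third term, use $\nabla\Theta_{\psi'}=\psi'(w)\nabla y-\delta\Theta_{\psi''}\nabla v$ and $\phi'(y)\nabla y=\nabla w+\delta\nabla v$. This term is then at most
\[
\frac{C\delta}M\iint_{A_k}vg\big(|\nabla\zeta|+\zeta\psi'(w)|\nabla w|+\delta g\big).
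\]
By Young's inequality and $\mu M\ge1$, the last expression is bounded by
\[
\mu\iint_{A_k}v|\nabla\zeta|^2+\frac\mu2\intQ\zeta\psi'(w)\sigma v|\nabla w|^2+\frac{C\delta^2}M\iint_{A_k}vg^2.
\]
We absorb the middle term and apply \eqref{Bad} with $h=\mathbf 1_{A_k}$ to the last one.
\end{proof}

\subsection{Feedback between dissipation and consumption}

\begin{lemma}\label{L:F1}
For $k\ge0$ and $d>0$,
\[
\cD(k+d)\le CM^{-2\kappa}\cV(k)+CM^{-P}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:renorm} with $\zeta=1$ and with $\psi'=1$ on $[k+d,\infty)$. The first term on the left is nonnegative, since $\Theta_\psi\ge0$ and $\Theta_\psi=0$ at $s=0$.
\end{proof}

\begin{lemma}\label{L:F2}
For $k\ge0$ and $d>0$,
\[
\cV(k+d)\le CM^\kappa\cD(k)+CM^{-2\kappa}\cV(k)+CM^{-P}.
\]
\end{lemma}

\begin{proof}
Take $\psi$ as in Lemma \ref{L:renorm}, with $\psi=1$ on $[k+d/2,\infty)$. The gradient of $\Theta_\psi$ involves $\nabla v$, so we compare $\Theta_\psi$ with a function of $w$ alone:
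\[
f=\int_0^{\phi^{-1}(w)}\psi(\phi(\xi))\,d\xi.
\]
On $A_k$ we have $\frac14<\phi^{-1}(w)\le y\le1$ and $y-\phi^{-1}(w)\le C\delta v$. Hence
\begin{equation}\label{fprop}
c\,\mathbf 1_{A_{k+d}}\le f\le\mathbf 1_{A_k},\qquad|\nabla f|\le C|\nabla w|\mathbf 1_{A_k},\qquad|\Theta_\psi-f|\le C\delta v\,\mathbf 1_{A_k}.
\end{equation}
By \eqref{Sets}, $f$ vanishes near $s=0$, so it is smooth on $\overline Q$. Define its future average by
\[
\bar f(x,s)=3\int_s^{MT}e^{-3(s'-s)}f(x,s')\,ds'.
\]
Then $0\le\bar f\le1$, $\bar f_s=3(\bar f-f)$ and $\bar f(MT)=0$.

\medskip
\noindent\underline{Estimating $\nabla\bar f$}: Lemma \ref{L:Harnack} gives $v(x,s)\le Ce^{2(s'-s)}v(x,s')$ for $s'>s$. With the Cauchy--Schwarz inequality, this yields
\[
v(x,s)|\nabla\bar f(x,s)|^2\le C\int_s^{MT}e^{-(s'-s)}v(x,s')|\nabla f(x,s')|^2\,ds'.
\]
Integrating over $Q$, we obtain
\begin{equation}\label{fbar}
\mu\intQ v|\nabla\bar f|^2\le C\cD(k).
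\end{equation}

\noindent\underline{Estimating $f-\bar f$}: We integrate by parts in time, using $\Theta_\psi(0)=0$ and $\bar f(MT)=0$. By \eqref{fprop},
\[
\intQ\bar f\,\pa_s\Theta_\psi=3\intQ\Theta_\psi(f-\bar f)\ge3\intQ f(f-\bar f)-C\delta\cV(k).
\]
Moreover,
\[
3\intQ f(f-\bar f)=3\intQ(f-\bar f)^2-\intQ\bar f\bar f_s=3\intQ(f-\bar f)^2+\frac12\intO\bar f(0)^2.
\]
Lemma \ref{L:renorm} with $\zeta=\bar f$, together with \eqref{fbar}, therefore gives
\begin{equation}\label{Rest}
R:=\intO\bar f(0)^2+\intQ(f-\bar f)^2\le C\cD(k)+CM^{-2\kappa}\cV(k)+CM^{-P}.
\end{equation}

\noindent\underline{Using the consumption}: Testing the second equation of \eqref{Scaled} with $\bar f^2$ gives
\[
\intQ yv\bar f^2=\intO v_0\bar f(0)^2+6\intQ v\bar f(\bar f-f)-\frac2M\intQ\bar f\,\nabla v\cdot\nabla\bar f.
\]
We have $y>\frac14$ on $A_k$ and $f=0$ elsewhere. Thus $\bar f^2\le4y\bar f^2+(f-\bar f)^2$ on all of $Q$. With $J=\intQ v\bar f^2$, it follows that
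\[
J\le CR+C\sqrt{JR}+\frac8M\intQ vg\bar f|\nabla\bar f|.
\]
We bound the last term using Young's inequality, \eqref{Bad} with $h=\bar f^2$, \eqref{fbar} and $M^{-1}\le\mu$. It is at most
\[
\frac{M^{-\kappa}}{4M}\intQ vg^2\bar f^2+\frac{CM^\kappa}M\intQ v|\nabla\bar f|^2\le\frac J4+CM^{-P}+CM^\kappa\cD(k).
\]
Hence $J\le C(R+M^\kappa\cD(k)+M^{-P})$. By \eqref{fprop}, $\cV(k+d)\le C\intQ vf^2\le C(J+R)$. Now \eqref{Rest} finishes the proof.
\end{proof}

\begin{lemma}\label{L:subgoal}
Estimate \eqref{Goal} holds for $M\ge M_2$.
\end{lemma}

\begin{proof}
Lemma \ref{L:F2} at the level $k+d$, followed by Lemma \ref{L:F1}, gives
\[
\cV(k+2d)\le CM^{-\kappa}\cV(k)+CM^{\kappa-P}.
\]
Choose an integer $j\ge P/\kappa$ and put $d=k_*/(2j)$. We apply the inequality for $k=0,2d,\dots,k_*-2d$. These finitely many levels do not depend on $\eps$, $T$ or $M$. By \eqref{Sets} and \eqref{Basic},
\[
\cV(0)\le4\intQ yv=4\intQT uv\,dx\,dt\le C.
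\]
So $\cV(k_*)\le CM^{\kappa-P}$. In the original time variable, the left side of \eqref{Goal} is at most $\cV(k_*)/M\le CM^{-P}$.
\end{proof}

\subsection{Global existence and stabilisation}\label{S:limit}

\begin{proof}[\underline{Proof of Theorem \ref{Thm} in case (i)}]
Lemma \ref{L:subgoal} and Corollary \ref{C:bound} show that the regularised solutions are global, with $u\le M_*$. The rest of the proof uses only this bound and the results of Section \ref{S:apriori} with $M=M_*$.

\medskip
\noindent\underline{The nutrient}: Let $V(t)=\|v(t)\|_{L^\infty(\Omega)}$. We have $v\ge e^{-M_*t}\min v_0$. For $t\ge1$, Lemma \ref{L:kernel} and \eqref{Comp} show that $v(x,t)$ is comparable to $\intO v(t-1)$, uniformly in $x$.

Duhamel's formula and the standard gradient estimates for $e^{t\Delta}$ bound $\|\nabla v(t)\|_{L^\infty(\Omega)}$ by $CV(t-1)$ for $t\ge1$, and by $C$ for $t\le1$. With Lemma \ref{L:decay}, we find $\lambda>0$ such that
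\begin{equation}\label{vdecay}
cV(t)\le v(x,t)\le V(t),\qquad\|v(t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-2\lambda t}.
\end{equation}

\noindent\underline{The density}: The function $U=u+\eps$ solves
\[
U_t=\di\Big(\frac vm\nabla U^m-\chi S_\eps(u)v\nabla v\Big)+\ell uv.
\]
Testing with $U^m$ and using \eqref{vdecay} gives $\iint_{Q_\infty}v|\nabla U^m|^2\le C$. So $U^m$ is bounded in $L^2(0,T;H^1(\Omega))$ for each fixed $T$. The equation also gives
\[
\|U_t\|_{H^1(\Omega)^*}\le Ce^{-\lambda t}\big(1+\|\sqrt v\,\nabla U^m\|_{L^2(\Omega)}\big).
\]
Thus $U_t$ is bounded in $L^2(0,\infty;H^1(\Omega)^*)$, and
\begin{equation}\label{Cauchy}
\|U(t')-U(t)\|_{H^1(\Omega)^*}\le Ce^{-\lambda t}\qquad\text{for }t'>t.
\end{equation}

\noindent\underline{The limit $\eps\to0$}: We restore the index $\eps$. By the Arzel\`a--Ascoli theorem, along a sequence $\eps\to0$ and for every $T$, we have $U_\eps\to u$ in $C([0,T];H^1(\Omega)^*)$ and $v_\eps\to v$ in $C(\overline{Q_T})$. The bound on $U_\eps^m$ then gives
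\[
\intQT|U_\eps-U_{\eps'}|^{m+1}\le\intQT(U_\eps-U_{\eps'})(U_\eps^m-U_{\eps'}^m)\to0\qquad\text{as }\eps,\eps'\to0.
\]
After a further extraction, $u_\eps\to u$ almost everywhere and $\nabla U_\eps^m\rightharpoonup\nabla u^m$ in $L^2(Q_T)$. Since $u_\eps v_\eps\to uv$ in $L^2(Q_T)$, the energy estimate for the heat equation gives $\nabla v_\eps\to\nabla v$ in $L^2(Q_T)$.

If $\alpha>0$, then $S_\eps(u_\eps)\to u^\alpha$ boundedly and almost everywhere. If $\alpha=0$, a subsequence of $S_\eps(u_\eps)$ converges weakly-$*$ to a function with values in $[0,1]$ that equals $1$ on $\{u>0\}$. In both cases we can pass to the limit in the weak form of \eqref{Reg}. The bounds above persist in the limit, and \eqref{Cauchy} gives $u_\infty$ and the rate of convergence.

\medskip
\noindent\underline{Continuity}: Let $\alpha\ge(m-1)/2$. Following \cite{W21,Wu2}, we use the time variable $\tau=\int_0^tV$ in the regularised problem. By \eqref{vdecay}, $\tau$ ranges over a bounded interval, and
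\[
U_\tau=\di\big(aU^{m-1}\nabla U-b\big)+h,\qquad c\le a\le1,\quad|b|\le CU^{\frac{m-1}2},\quad|h|\le C,
\]
with zero normal flux.

By Porzio and Vespri \cite[Theorem 1.3 and the accompanying remarks]{PV}, bounded solutions of such a problem are H\"older continuous up to $\Gamma$ for $\tau\ge\tau_0>0$. The exponent and the norm depend only on $\Omega$, $m$, $\tau_0$, $\sup U$ and the bounds above. One may take $\tau_0=0$ if the initial data are bounded in a H\"older space, as $e^{\eps\Delta}u_0$ is when $u_0\in W^{1,\infty}(\Omega)$. Finally,
\[
\tau(t)\ge c\min\{t,1\},\qquad0\le\tau(t')-\tau(t)\le C\min\{t'-t,e^{-2\lambda t}\}\quad\text{for }t'>t.
\]
Letting $\eps\to0$ gives the H\"older continuity of $u$ and its exponential convergence in $L^\infty(\Omega)$.
\end{proof}

\begin{remark}
For $m=2$, the theorem of \cite{TY} contains two further bounds, which follow from boundedness. If $v_0\in W^{2,\infty}(\Omega)$ and $\pa_\nu v_0=0$, maximal regularity gives $v\in L^p(0,T;W^{2,p}(\Omega))$ for $1<p<\infty$. If $\alpha>0$, testing with $\log U$ gives $u\in L^2(0,T;H^1(\Omega))$. Indeed, the taxis term then equals $-\chi\intO\Sigma\,(v\Delta v+|\nabla v|^2)$, where $\Sigma=\int_0^uS_\eps(\xi)(\xi+\eps)^{-1}d\xi\le U^\alpha/\alpha$, and $\Delta v$ is bounded in $L^2(Q_T)$.
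\end{remark}

\section{Critical chemotactic effect}\label{S:crit}

In this section $\alpha=m>1$, so that $S_\eps(u)=uD_\eps(u)$. Put $\rho=ue^{-\chi v}$. Then $cu\le\rho\le u$, and
\[
\pa_tu=\di\big(D_\eps(u)ve^{\chi v}\nabla\rho\big)+\ell uv.
\]
For $p>1$ we write
\[
W_p=\intQT\rho^{p+1}v,\qquad I_p=\iint_{Q_T\cap\{\rho>1\}}\rho^{p+m-3}v|\nabla\rho|^2,\qquad L=\log M\ge1.
\]

\subsection{Two energy estimates}

\begin{lemma}\label{L:E1}
For every $p>1$,
\[
\sup_{t\le T}\intO\rho^p(t)+I_p\le C(L+W_p).
\]
\end{lemma}

\begin{proof}
Let $\omega$ be smooth and nondecreasing, with $\omega=0$ on $[0,\frac12]$ and $\omega=1$ on $[1,\infty)$. Define $\Psi$ and $\Pi$ by
\[
\Psi''(\xi)=\omega(\xi)\xi^{p-2},\qquad\Psi(0)=\Psi'(0)=0,\qquad\Pi(\xi)=\xi\Psi'(\xi)-\Psi(\xi).
\]
Then $\Pi'(\xi)=\xi\Psi''(\xi)$ and $\Psi(\xi)\ge c\xi^p-C$. The functions $\Psi$, $\Psi'$ and $\Pi$ are nonnegative and at most $C\xi^p$. Since
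\[
\pa_t\big(e^{\chi v}\Psi(\rho)\big)=\Psi'(\rho)u_t-\chi e^{\chi v}\Pi(\rho)v_t,
\]
we obtain
\begin{align*}
\frac d{dt}\intO e^{\chi v}\Psi(\rho)&+\intO D_\eps(u)ve^{\chi v}\Psi''(\rho)|\nabla\rho|^2\\
&=\chi\intO e^{\chi v}\rho\Psi''(\rho)\nabla\rho\cdot\nabla v+\chi\intO e^{\chi v}\Pi(\rho)\big(\chi|\nabla v|^2+uv\big)+\ell\intO uv\Psi'(\rho).
\end{align*}
Where $\Psi''(\rho)\ne0$, we have $D_\eps(u)\ge\rho^{m-1}\ge2^{1-m}$. By Young's inequality, the first term on the right is at most half of the dissipation plus $C\intO\rho^pvg^2$. The other terms are at most $C\intO v(\rho^pg^2+\rho^{p+1})$. Finally, $\rho^pg^2\le\rho^{p+1}+g^{2p+2}$. We integrate in time and use the first inequality of \eqref{Gradr} with $r=p+1$.
\end{proof}

\begin{lemma}\label{L:E2}
Let $p>1$ and $q=2(p+m-1)$. Then
\[
\intQT uvg^q\le C(L+I_p).
\]
\end{lemma}

\begin{proof}
We start from \eqref{Grad}. Since $\nabla u=e^{\chi v}\nabla\rho+\chi u\nabla v$ and $X_q\cdot\nabla v=v^2g^q\ge0$,
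\[
-q\intO X_q\cdot\nabla u\le-q\intO e^{\chi v}X_q\cdot\nabla\rho.
\]
We integrate by parts only where $\rho$ is small compared with $1+g^2$. For $\theta\in(0,1)$, put
\[
h=\min\{\rho,1+\theta g^2\},\qquad B=\{x\in\Omega:\rho>1+\theta g^2\}.
\]
Then $\nabla\rho=\nabla h-\theta\mathbf 1_B\nabla g^2+\mathbf 1_B\nabla\rho$ almost everywhere. We treat the three terms in turn.

The field $e^{\chi v}X_q$ is tangential on $\Gamma$ and also satisfies \eqref{DivX}. Moreover, $h\le\min\{\rho,1\}+\theta g^2$, so $h^{(q+2)/2}\le C(u+\theta g^{q+2})$. By \eqref{T3} and \eqref{T1},
\[
-q\intO e^{\chi v}X_q\cdot\nabla h\le\Big(\frac12+C\theta\Big)H_q+C\intO uv.
\]
The second term contributes at most $C\theta\intO vg^q|\nabla^2z|\le C\theta H_q$. These constants do not depend on $\theta$. We fix $\theta$ so small that the total coefficient of $H_q$ is at most $1$.

On $B$ we have $\rho>1$ and $g^2\le\rho/\theta$. Since $\frac{q-2}2-1=p+m-3$, the third term contributes at most
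\[
C\int_Bvg^{q-1}|\nabla\rho|\le\frac12\intO uvg^q+C\int_B\frac{g^{q-2}}\rho v|\nabla\rho|^2\le\frac12\intO uvg^q+C\int_{\{\rho>1\}}\rho^{p+m-3}v|\nabla\rho|^2.
\]
We insert these bounds in \eqref{Grad}, integrate in time, and use \eqref{Basic} and \eqref{Log}.
\end{proof}

\subsection{A bootstrap with logarithmic losses}

Fix a real number $n>\max\{2,N\}$, so that $H^1(\Omega)\subset L^{2n/(n-2)}(\Omega)$.

\begin{lemma}\label{L:boot}
Let $p>p_0\ge1$ satisfy
\[
\gamma:=\frac{2p_0}n-\frac p{p+m-1}>0.
\]
If $\sup_{t\le T}\intO\rho^{p_0}(t)\le K$ with $K\ge1$, then
\[
\sup_{t\le T}\intO\rho^p(t)+W_p\le C\big(L+K^{\frac{2p}{n\gamma}}\big),
\]
where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Let $\beta=2p_0/n<p$ and $q=2(p+m-1)$. For $R\ge1$, put
\[
h=\big(\rho^{\frac{p+1-\beta}2}-R^{\frac{p+1-\beta}2}\big)_+.
\]
On $\{\rho>2R\}$ we have $\rho^{p+1}\le C\rho^\beta h^2$. By \eqref{Basic} and the H\"older and Sobolev inequalities,
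\begin{align*}
W_p&\le CR^p+CK^{2/n}\int_0^T\|\sqrt v\,h\|_{H^1(\Omega)}^2\\
&\le CR^p+CK^{2/n}\iint_{Q_T\cap\{\rho>R\}}v\Big(\rho^{p-1-\beta}|\nabla\rho|^2+\rho^{p+1-\beta}+\rho^{p+1-\beta}g^2\Big).
\end{align*}
We have $\gamma=\beta-2p/q\le\beta$. We also have $\gamma\le\beta+m-2$, because
\[
m-2+\frac p{p+m-1}=(m-1)\Big(1-\frac1{p+m-1}\Big)\ge0.
\]
Hence, on $\{\rho>R\}$,
\begin{gather*}
\rho^{p-1-\beta}\le R^{-\gamma}\rho^{p+m-3},\qquad\rho^{p+1-\beta}\le R^{-\gamma}\rho^{p+1},\\
\rho^{p+1-\beta}g^2=\rho^{-\gamma}(\rho^{p+1})^{1-\frac2q}(\rho g^q)^{\frac2q}\le R^{-\gamma}\big(\rho^{p+1}+\rho g^q\big).
\end{gather*}
Lemmas \ref{L:E1} and \ref{L:E2} now give
\[
W_p\le CR^p+C_1K^{2/n}R^{-\gamma}(L+W_p)
\]
with $C_1\ge1$. Choose $R^\gamma=2C_1K^{2/n}$. Since $W_p$ is finite, it can be absorbed, which gives the bound on $W_p$. Lemma \ref{L:E1} then gives the bound on $\intO\rho^p$.
\end{proof}

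\begin{lemma}\label{L:critgoal}
If $\alpha=m>\max\{1,N/2\}$, then \eqref{Goal} holds for all $M\ge3$.
\end{lemma}

\begin{proof}
Choose $n$ with $\max\{2,N\}<n<2m$, and then $\vartheta$ with $1<\vartheta<2m/n$. The exponents $p_j=\vartheta^j$ tend to infinity and satisfy
\[
\frac{p_{j+1}}{p_{j+1}+m-1}\le\frac{\vartheta p_j}m<\frac{2p_j}n.
\]
We start from the mass bound in \eqref{Basic}, which corresponds to $p_0=1$. Repeated use of Lemma \ref{L:boot} gives constants $C_j$ and $b_j$ such that
\[
\sup_{t\le T}\intO\rho^{p_j}(t)+W_{p_j}\le C_j(\log M)^{b_j}\qquad\text{for all }j\ge1.
\]
Since $\rho\ge cu$, the left side of \eqref{Goal} is at most $CM^{-p_j-1}(\log M)^{b_j}\le CM^{-p_j}$. It remains to choose $j$ with $p_j\ge P$.
\end{proof}

\subsection{Global existence and stabilisation}

\begin{proof}[\underline{Proof of Theorem \ref{Thm} in case (ii)}]
By Lemma \ref{L:critgoal} and Corollary \ref{C:bound}, the regularised solutions are global and bounded independently of $\eps$ and $t$. The argument of Subsection \ref{S:limit} applies without change.
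\end{proof}

\begin{remark}\label{R:end}
For $\alpha=m>1$ and $N\ge2m$, our proof gives the conclusions of Theorem \ref{Thm} only under an additional hypothesis. Either of the following suffices.
\begin{itemize}
\item[a)] The regularised densities are bounded in $L^{p_0}(\Omega)$, uniformly in $\eps$ and $t$, for some $p_0>\frac N2+1-m$. In the proof of Lemma \ref{L:critgoal}, take $N<n<2(p_0+m-1)$ and $p_j=\vartheta^jp_0$ with $1<\vartheta<2(p_0+m-1)/n$.
\item[b)] The nutrient mass satisfies $\intO v_0\le M_1^{-P_0}$. By \eqref{Basic} and Lemma \ref{L:DG}, $u$ then never reaches the value $M_1$. The number $M_1$ depends on $v_0$ only through upper bounds for $\|v_0\|_{L^\infty(\Omega)}$ and $\|\nabla\log v_0\|_{L^\infty(\Omega)}$. For $m=2$ and $N\le3$, a smallness condition of this kind appears in \cite{W26}.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AL} H.W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.

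\bibitem{Am} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math. 133 (1993), 9--126.

\bibitem{DHW} X.M. De-Ji, A. Huang, Y. Wang, Stabilization of arbitrary structures in a three-dimensional doubly degenerate nutrient taxis system, arXiv:2601.12218.

\bibitem{FT} A. Friedman, J.I. Tello, Stability of solutions of chemotaxis equations in reinforced random walks, \emph{J. Math. Anal. Appl.} 272 (2002), 138--163.

\bibitem{GS} P. Gyrya, L. Saloff-Coste, \emph{Neumann and Dirichlet Heat Kernels in Inner Uniform Domains}, Ast\'erisque 336 (2011).

\bibitem{Kaw} K. Kawasaki, A. Mochizuki, M. Matsushita, T. Umeda, N. Shigesada, Modeling spatio-temporal patterns generated by \emph{Bacillus subtilis}, \emph{J. Theor. Biol.} 188 (1997), 177--185.

\bibitem{Lan} R. Landes, On the existence of weak solutions for quasilinear parabolic initial-boundary value problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 89 (1981), 217--237.

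\bibitem{Le} M. Le, $L^\infty$ bounds and asymptotic behavior in a doubly degenerate chemotaxis system below six dimensions, arXiv:2607.27949.

\bibitem{LMP} J.F. Leyva, C. M\'alaga, R.G. Plaza, The effects of nutrient chemotaxis on bacterial aggregation patterns with non-linear degenerate cross diffusion, \emph{Physica A} 392 (2013), 5644--5662.

\bibitem{Li} G. Li, Large-data global existence in a higher-dimensional doubly degenerate nutrient system, \emph{J. Differ. Equ.} 329 (2022), 318--347.

\bibitem{MS} N. Mizoguchi, Ph. Souplet, Nondegeneracy of blow-up points for the parabolic Keller--Segel system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 851--875.

\bibitem{PV} M.M. Porzio, V. Vespri, H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations, \emph{J. Differ. Equ.} 103 (1993), 146--178.

\bibitem{TY} B.-N. Tran, J. Yang, Global weak solvability for doubly degenerate nutrient taxis system in physical dimension, arXiv:2508.03268.

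\bibitem{W21} M. Winkler, Does spatial homogeneity ultimately prevail in nutrient taxis systems? A paradigm for structure support by rapid diffusion decay in an autonomous parabolic flow, \emph{Trans. Amer. Math. Soc.} 374 (2021), 219--268.

\bibitem{W22} M. Winkler, Approaching logarithmic singularities in quasilinear chemotaxis-consumption systems with signal-dependent sensitivities, \emph{Discrete Contin. Dyn. Syst. Ser. B} 27 (2022), 6565--6587.

\bibitem{W24} M. Winkler, $L^\infty$ bounds in a two-dimensional doubly degenerate nutrient taxis system with general cross-diffusive flux, \emph{J. Differ. Equ.} 400 (2024), 423--456.

\bibitem{W26} M. Winkler, Uniqueness and large-time continuous dependence in a doubly degenerate nutrient taxis system, arXiv:2610.36117.

\bibitem{Wu1} D. Wu, Refined existence theorems for doubly degenerate chemotaxis-consumption systems with large initial data, arXiv:2409.02741.

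\bibitem{Wu2} D. Wu, The asymptotic behavior of solutions to a doubly degenerate chemotaxis-consumption system in the two-dimensional setting, arXiv:2409.12083.

\bibitem{ZL} Z. Zhang, Y. Li, Boundedness in a two-dimensional doubly degenerate nutrient taxis system, \emph{Math. Models Methods Appl. Sci.} (2026); arXiv:2405.20637.

\end{thebibliography}

\end{document}
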